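\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\dg}{^{\dagger}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Han}{\mathsf{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{The optimal energy cost of identifying\\ passive linear quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A minimal passive linear quantum system is determined by its transfer function up to a unitary change of modes. We ask how many photons are needed to carry out this identification when all the system matrices are unknown. For systems with at most $n$ modes, $m$ ports, bandwidth $W$ and decay rates at least $\gamma$, every adaptive quantum strategy which finds the transfer function within $\epsilon$ at all frequencies needs a mean photon number of order at least
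\[
 \frac{n(m+\log n)}{\epsilon}+\frac{mW}{\gamma}\log 2n .
\]
We give a protocol which attains this bound up to a constant if $m$ is bounded or $\epsilon\le n^{-3/2}/\log 2mn$, and up to a factor of order $\log 2mn$ in all cases. The resulting estimate has the correct number of modes, and gives the Hamiltonian and the coupling up to a unitary, with errors proportional to $\epsilon$ and independent of the dimensions. The second term shows that the search for resonances admits no Grover speedup.
\end{abstract}

\section{Introduction}

Optical cavities, atomic memories and networks of coupled resonators are described by passive linear input-output equations. Before such a device can be controlled, its Hamiltonian and couplings have to be inferred from the light which it scatters. A natural measure of the cost of this inference is the number of photons sent into the device.

The identification theory of these systems was initiated by Gu\c{t}\u{a} and Yamamoto \cite{GY}. They proved that two minimal systems with exactly the same transfer function differ by a unitary transformation of the modes. For one mode, one port and one unknown parameter, they also found an input whose quantum Fisher information is quadratic in the energy. The realization and identifiability theory was later developed further, to cover active systems and stationary inputs \cite{GZ,LG,LGN}, and a data-driven method for coherent inputs was given in \cite{NAC}; see \cite{NG} for a review. The closest statistical work is Levitt's thesis \cite{Levitt}, which obtains Heisenberg scaling for one and several parameters, building on the interferometer of Caves \cite{Caves}. For a \emph{static} $m\times m$ unitary, Haah, Kothari, O'Donnell and Tang \cite{HKOT} showed that order $m^2/\epsilon$ queries are necessary and sufficient; see also \cite{CZ,RFT} for static linear optics. To our knowledge, the cost of identifying an entire dynamical system, as a function of its size and bandwidth, has not been determined.

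This paper deals with three questions. (1) {\it Robustness}: does an approximate transfer function determine the system matrices approximately? (2) {\it Method}: how should one probe a system whose order, resonances and couplings are all unknown? (3) {\it Optimality}: can any other quantum strategy use fewer photons?

For the first question we prove a Lipschitz version of the equivalence theorem of \cite{GY}. Its constants do not depend on the number of modes or ports, or on how weakly a mode is coupled. For the second, we locate the resonances with a probe which is sensitive only to the determinant of the transfer function, and then repeatedly halve the error using squeezed light and homodyne detection. The key to the optimal rate is an inequality showing that $n$ suitable pulses detect every perturbation of the system. For the third, we prove matching lower bounds which constrain only the \emph{mean} energy, and make no unbiasedness assumption.

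Two features of the answer are not visible in a count of parameters. A resonance of width $\gamma$ can occupy about $mW/\gamma$ positions in frequency and port. By analogy with the sensing of oscillating fields \cite{Allen}, one might expect to find it at a cost $\sqrt{mW/\gamma}$, but the true cost is linear. Moreover, both logarithms are necessary. The reason in each case is causality: the output is analytic in a resonance frequency, and a complex resonance frequency describes a \emph{lossy} system.

We use several known ideas. The successive halving of the error and the dimension count in the lower bound follow \cite{HKOT,BMQ}. Our estimate for lossy systems is a Fock space form of the faulty oracle argument of Regev and Schiff \cite{RS}. Tang and Wright \cite{TW} showed, for other problems and by a different method, that quadratic speedups can fail without access to the inverse of a unitary. Further tools are credited where they appear.

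Section~II describes the model and states the main theorem. Section~III treats robust identifiability. The protocol is constructed in Section~IV, with one subroutine left to the Appendix, and the lower bounds are proved in Section~V.

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms of a matrix. Transfer functions are also regarded as functions of $\omega$ through $s=i\omega$. A prime means $d/d\omega$, and $\|\cdot\|_\infty$ is the supremum of the operator norm over $\omega$. The symbols $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ hide universal constants only. Logarithms are natural.

\section{Passive linear quantum systems}

\subsection{The model}

A passive system of order $k$ with $m$ ports is given by a Hermitian $k\times k$ matrix $\Omega$ and an $m\times k$ matrix $C$. Its modes $\hat a$ and input fields $\hat B$ obey
\[
 d\hat a=A\hat a\,dt-C\dg d\hat B,\qquad d\hat B^{\rm out}=C\hat a\,dt+d\hat B,\qquad A=-i\Omega-\tfrac12C\dg C .
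\]
The transfer function $\Xi(s)=I-C(s-A)^{-1}C\dg$ is unitary on the imaginary axis. If $A$ is Hurwitz, the identity $A+A\dg=-C\dg C$ shows that the controllability and observability Gramians both equal $I$, so the system is minimal. We put
\begin{equation}\label{eq:F}
 G=(i\omega-A)^{-1},\qquad F=GC\dg,\qquad\text{so that}\qquad FF\dg=G+G\dg .
\end{equation}

\begin{definition}
The class $\cS=\cS(n,m,W,\gamma)$ consists of the $m$-port systems of order $0\le k\le n$ for which $\|A\|\le W$ and all eigenvalues of $A$ have real part at most $-\gamma$. Order zero means $\Xi=I$.
\end{definition}

In this class $\|C\|^2\le2W$ and $k\gamma\le\frac12\tr C\dg C\le mW$. Hence there is no loss in assuming $n\le mW/\gamma$.

To a Hurwitz matrix $A$ with eigenvalues $-\gamma_l+i\zeta_l$ we associate the \emph{delay}
\[
 \tau(\omega)=\tr(G+G\dg)=\sum_l\frac{2\gamma_l}{\gamma_l^2+(\omega-\zeta_l)^2}.
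\]
Since $\det\Xi(s)=\det(s+A\dg)/\det(s-A)$, every system in $\cS$ satisfies
\begin{equation}\label{eq:phase}
 \det\Xi(i\omega)=e^{-i\phi(\omega)},\qquad \phi(\omega)=\int_{-\infty}^{\omega}\tau\le2\pi n,\qquad |\tau'|\le\tau/\gamma .
\end{equation}

\subsection{Protocols and their energy}

As in \cite{GY}, the resource is energy, and the duration of the experiment is not restricted. The one-photon space is $L^2=L^2(\mathbb R,d\omega/2\pi;\mathbb C^m)$, and $M_\Xi$ denotes multiplication by $\Xi$. For a contraction $M$ on $L^2$, let $\Gamma(M)$ act as $M^{\otimes j}$ on the $j$-photon sector of the Fock space. One \emph{use} of the system applies $\Gamma(M_\Xi)$ to the field.

A \emph{protocol} prepares a state of the field and an arbitrary quantum memory, alternates finitely many uses with arbitrary joint operations, and ends with a measurement whose outcome is an estimate $\tilde\Xi\in\cS$. This includes entangled probes, adaptive measurements and coherent feedback. Its \emph{energy} is the mean number of photons entering the system, summed over all uses and maximized over $\Xi\in\cS$.

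\begin{definition}
$E^*(\epsilon)$ is the infimum of the energies of protocols which, for every $\Xi\in\cS$, achieve $\|\tilde\Xi-\Xi\|_\infty\le\epsilon$ with probability at least $2/3$.
\end{definition}

\begin{theorem}\label{th:main}
There is a universal $\epsilon_0>0$ such that, for $W\ge40\gamma$, $1\le n\le mW/\gamma$ and $0<\epsilon\le\epsilon_0$,
\[
 \frac{n(m+\log n)}{\epsilon}+\frac{mW}{\gamma}\log2n
 \;\lesssim\;E^*(\epsilon)\;\lesssim\;
 \kappa\,\frac{n(m+\log n)}{\epsilon}+\frac{mW}{\gamma}\log2n ,
\]
where $\kappa=1+\mu\min\{1,n^{3/2}\epsilon\}$ and $\mu=\min\{m,\log2mn\}$.
\end{theorem}

In particular $\kappa\le2$ when $\epsilon\le n^{-3/2}/\mu$. For single-input single-output systems we obtain $E^*\asymp(n/\epsilon+W/\gamma)\log2n$ for every $\epsilon\le\epsilon_0$.

\section{Robust system identifiability}

In this section we show that the error in $\Xi$ controls the error in $(\Omega,C)$. We then derive the inequalities on which the protocol rests. A tilde marks quantities belonging to a second system.

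Let $L^2=H_+\oplus H_-$, where $H_\pm$ are the Hardy spaces of the right and left half-planes. For a bounded matrix function $R$, the Hankel operator $\Han_R:H_-\to H_+$ is multiplication by $R$ followed by projection. Thus $\|\Han_R\|\le\|R\|_\infty$, and constant or antistable terms of $R$ do not contribute to $\Han_R$.

\subsection{Stability of the equivalence classes}

\begin{theorem}\label{th:robust}
If two systems in $\cS$ satisfy $\|\Xi-\tilde\Xi\|_\infty\le\epsilon<1$, then they have the same order, and there is a unitary $V$ with
\[
 \|\tilde\Omega-V\Omega V\dg\|\le15\,\epsilon W,\qquad \|\tilde C-CV\dg\|\le6\,\epsilon\sqrt W .
\]
\end{theorem}

\begin{IEEEproof}
As the Gramians equal $I$, the maps $Ox=CGx\in H_+$ and $Qx=F\dg x\in H_-$ are isometries. The usual factorization through the state space reads $\Han_\Xi=-OQ\dg$. Hence $T=\tilde Q\dg Q$ satisfies $\|O-\tilde OT\|\le\epsilon$, so $T$ is injective with singular values in $[1-\epsilon,1]$. By symmetry the orders agree, and the unitary polar factor $V$ of $T$ satisfies
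\begin{equation}\label{eq:V}
 \|T-V\|\le\epsilon,\qquad \|\tilde O\dg O-V\|\le2\epsilon .
\end{equation}

Let $R=\Xi-\tilde\Xi$. By the maximum principle, $\|R(s)\|\le\epsilon$ for $\re s\ge0$. Unitarity on the axis gives $R(s)=-\tilde\Xi(s)R(-s^*)\dg\Xi(s)$. For $|s|\ge4W$ both transfer functions have norm at most $5/3$, so $\|R(s)\|\le3\epsilon$ there. As $sR(s)$ is analytic at infinity, $\|sR(s)\|\le12\epsilon W$ in this region, and hence on the whole imaginary axis.

The Hankel operator of $s(\Xi-I)$ is $-OAQ\dg$. Therefore $\|OAQ\dg-\tilde O\tilde A\tilde Q\dg\|\le12\epsilon W$. Multiplying by $\tilde O\dg$ and $Q$ and using \eqref{eq:V}, we get $\|VA-\tilde AV\|\le15\epsilon W$. The first claim follows from $\Omega=i(A-A\dg)/2$.

Finally, for a unit vector $u$, the function $Ru=\tilde O\tilde C\dg u-OC\dg u$ has squared $L^2$ norm at most
\[
 \epsilon^2\int\min\{1,12W/|\omega|\}^2\,\frac{d\omega}{2\pi}\le8\epsilon^2W .
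\]
Applying $\tilde O\dg$ and using \eqref{eq:V} gives $\|\tilde C\dg-VC\dg\|\le\epsilon\sqrt{8W}+2\epsilon\sqrt{2W}$.
\end{IEEEproof}

The case $\epsilon=0$ is the equivalence theorem of \cite{GY}. Perturbation bounds for general linear systems deteriorate with the smallest Hankel singular value \cite{OO}; here all nonzero Hankel singular values equal one.

\subsection{Variation of the transfer function}

The next lemma is a state space version of Bernstein's inequality for rational functions; cf.\ \cite{Pek,BE} for scalar results.

\begin{lemma}\label{lem:bern}
Let $R(s)=D_0+C_0(s-A_0)^{-1}B_0$, where $A_0$ is Hurwitz with delay $\tau_0$. Then $\|R'\|_1\le\tau_0\|\Han_R\|$ at every frequency.
\end{lemma}

\begin{IEEEproof}
Passing to a minimal realization does not increase $\tau_0$. We may take it balanced, so that both Gramians equal a matrix $\Sigma>0$ with $\|\Sigma\|=\|\Han_R\|$ \cite{Glover}. With $G_0=(i\omega-A_0)^{-1}$, the Lyapunov equation gives $G_0\dg C_0\dg C_0G_0=\Sigma G_0+G_0\dg\Sigma$. Hence $\|C_0G_0\Sigma^{-1/2}\|_2^2=\tau_0$, and likewise $\|\Sigma^{-1/2}G_0B_0\|_2^2=\tau_0$. Now apply H\"older's inequality to $R'=-i(C_0G_0\Sigma^{-1/2})\Sigma(\Sigma^{-1/2}G_0B_0)$.
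\end{IEEEproof}

\subsection{Pulses which detect all perturbations}

Fix $\tilde\Xi\in\cS$ of order $k$, and consider the real linear space of skew-Hermitian functions
\[
 \cT=\{Z\tilde F-\tilde F\dg Z\dg:\ Z\in\mathbb C^{m\times k}\},\qquad \dim\cT\le2mn .
\]
It describes the systems near $\tilde\Xi$ to first order.

\begin{lemma}\label{lem:lin}
Let $\Xi\in\cS$ with $\|\Xi-\tilde\Xi\|_\infty\le\eta$, and put $U=\tilde\Xi\dg\Xi$. Then $U-I=K+B$ with $K\in\cT$ and $\|B\|_\infty\le2\pi n\eta^2$.
\end{lemma}

\begin{IEEEproof}
Let $Y$ solve $\tilde A\dg Y+YA+\tilde C\dg C=0$. Then $\tilde G\dg\tilde C\dg CG=YG+\tilde G\dg Y$, and expanding the product gives
\[
 U-I=(\tilde CY-C)F-\tilde F\dg Z\dg,\qquad Z=\tilde C-CY\dg .
\]
Take $K=Z\tilde F-\tilde F\dg Z\dg$. The remainder $B=(\tilde CY-C)F-Z\tilde F$ is stable and vanishes at infinity. Since $B+B\dg=-(U-I)\dg(U-I)$, we have $\|\Han_B\|\le\eta^2$. Lemma~\ref{lem:bern} yields $2\|B\|_\infty\le\int\|B'\|\le\eta^2\int(\tau+\tilde\tau)\le4\pi n\eta^2$.
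\end{IEEEproof}

The $k$ columns of $\tilde F\dg$ are orthonormal in $L^2$. They are the rising pulses which load the modes of $\tilde\Xi$ perfectly, familiar from the theory of quantum memories \cite{YJ}. The response to these pulses controls an element of $\cT$ at all frequencies and in all input directions.

\begin{lemma}\label{lem:key}
Every $K\in\cT$ satisfies $\displaystyle\|K\|_\infty^2\le4\pi\int\|K\tilde F\dg\|_2^2\,\frac{d\omega}{2\pi}$.
\end{lemma}

\begin{IEEEproof}
We omit the tildes. By \eqref{eq:F}, $KF\dg=ZG+(ZG\dg-F\dg Z\dg F\dg)$. The columns of the first term lie in $H_+$ and those of the second in $H_-$, so $\int\|ZG\|_2^2\le\int\|KF\dg\|_2^2$. From $F'=-iGF$ and $K\dg=-K$ we get
\[
 \big|(\|K\|_2^2)'\big|=4\big|\re\tr(K\dg ZF')\big|\le4\|KF\dg\|_2\|ZG\|_2 .
\]
Integrate from both ends of the line, where $K$ vanishes. The Cauchy--Schwarz inequality gives $2\|K(\omega)\|_2^2\le4\int\|KF\dg\|_2^2\,d\omega$.
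\end{IEEEproof}

\section{Method for transfer function identification}

Here we prove the upper bound of Theorem~\ref{th:main}. Some probes will be described as monochromatic. This is harmless: $\|\Xi'\|\le\tau\le2n/\gamma$ throughout $\cS$, and the protocol uses a bounded number of probes of bounded energy. Sufficiently narrow pulses therefore change its outcome probabilities by arbitrarily little. Whenever a system consistent with the data has to be chosen and none exists, the protocol stops and returns $I$.

\subsection{Locating the resonances}

Fix $\delta=1/400$. A grid $\omega_1<\dots<\omega_J$ is \emph{adapted} to a system if $\int\tau\le\delta$ over each of the $J+1$ intervals into which it divides the line.

\begin{lemma}\label{lem:grid}
With energy $O(m(W/\gamma+n)\log2n)$ and success probability at least $0.9$, one can find a grid of $O(n)$ points which is adapted to the unknown system.
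\end{lemma}

\begin{IEEEproof}
Write $d=\det\Xi$. Let $|\wedge\rangle$ be the state of $m$ photons of frequency $\omega$, one in each of $m$ uses, which is totally antisymmetric in the port labels. The system maps $|0\rangle+|\wedge\rangle$ to $|0\rangle+d(\omega)|\wedge\rangle$. Let $\beta$ be a small universal constant, and let $d_\Delta$ be the average of $d$ over an interval $\Delta$, which may be a point. Drawing $\omega$ uniformly from $\Delta$ and repeating the probe, we can estimate $d_\Delta$ within $\beta$, with failure probability $p\le1/2$, at energy $O(m\log(1/p))$.

We shall use the implication
\begin{equation}\label{eq:flat}
 |\Delta|\le\gamma,\quad|d_\Delta|\ge1-5\beta\quad\Longrightarrow\quad\sup_\Delta|d-d_\Delta|\le c_1\sqrt\beta ,
\end{equation}
where $c_1$ does not depend on $\beta$. Indeed, the variance of $d$ on $\Delta$ is at most $10\beta$. By \eqref{eq:phase}, $\tau$ varies on $\Delta$ by a factor at most $e$. So the variance of $e^{-i\phi}$, for $\phi$ uniform in $\phi(\Delta)$, is at most $10e\beta$. This variance equals $1-(2\sin(t/2)/t)^2$, where $t=|\phi(\Delta)|$, and hence $t\le c_1\sqrt\beta$.

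Divide $[-2W,2W]$ into $L=\lceil4W/\gamma\rceil$ equal \emph{windows}. Choose a constant $c$ small in terms of $\beta$, and put $p=c/(nL)$ and $\ell=\lceil\log(1/p)\rceil$. An estimate with failure probability $p$ is called \emph{careful}. Group the windows into \emph{blocks} of $\ell$ consecutive ones, the last possibly shorter. A block is \emph{quiet} if $\phi$ increases on it by at most $\beta$. At most $2\pi n/\beta$ blocks are not quiet.

{\it Screening.} We use a sequential test in the manner of \cite{MN}. In each block, take a careful estimate $z$ of $d$ at the left endpoint. For each window $\Delta$ of the block, make independent estimates of $d_\Delta$ with failure probabilities $p_q=(c/n)^{2^q}$, $q=0,1,\dots$, up to the first $q$ with $p_q\le p$. The window \emph{passes}, and its trials end, as soon as one estimate is within $3\beta$ of $z$. A block is \emph{cleared} if all its windows pass.

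Suppose that the values $z$ are accurate. In a quiet block $|d_\Delta-z|\le2\beta$, so every accurate trial passes. The expected cost of such a window is $O(m\log2n)$, and it fails to pass with probability at most $p$. Any other window costs at most $O(m\ell)$. A block containing a window with $|d_\Delta-z|>4\beta$ is not quiet, and is cleared with probability at most $\sum_qp_q\le2c/n$. Thus, outside an event of probability $c+4\pi c/\beta$, all quiet blocks are cleared and $|d_\Delta-z|\le4\beta$ in every cleared block. By \eqref{eq:flat}, $z$ then approximates $d$ throughout each cleared block.

{\it Bisection.} The remaining blocks contain $L'\lesssim\min\{L,n\ell\}$ windows. For each one, estimate $d_\Delta$ carefully. If the estimate has modulus at least $1-2\beta$, it approximates $d$ on $\Delta$ by \eqref{eq:flat}. Otherwise bisect $\Delta$ and repeat on both halves. An interval with $|\phi(\Delta)|\le\beta$ is not bisected. As $\tau$ varies by a factor at most $e$, a window $\Delta$ needs $O(1+|\phi(\Delta)|)$ estimates. The total is $O(L'+n)$.

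{\it Tails.} For $|\omega|\ge2W$ we have $\tau\le8nW/\omega^2$, and this majorant has integral $8n$. Careful estimates at $O(n)$ fixed points therefore give $d$ within $2\beta$ on both tails.

There are $O(L+n)$ careful estimates in all, so for small $c$ the preceding statements hold together with probability at least $0.95$. The expected energy spent on this event is $O(m[L\log2n+(L'+n)\ell])$. This is $O(m(L+n)\log2n)$, since $\ell\lesssim\log2n$ if $L\le n^2$, while $n\ell^2\lesssim L$ if $L>n^2$. We stop the procedure if it exceeds twenty times this bound. By Markov's inequality this adds at most $0.05$ to the failure probability.

For small $\beta$ we now know $d$ within $\delta/20$ on the whole line. Choose any system in $\cS$ whose determinant $e^{-i\phi_1}$ fits our approximation to the same accuracy. By continuity from $\omega=-\infty$, $|\phi-\phi_1|\le\delta/4$ everywhere. The points at which $\phi_1$ crosses the positive multiples of $\delta/2$ form the required grid.
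\end{IEEEproof}

Let $\cS'\subset\cS$ be the set of systems to which this grid is adapted. If $R$ is the difference of two members of $\cS'$, or lies in the space $\cT$ of one member, then
\begin{equation}\label{eq:sample}
 \|R\|_\infty\le2\max_j\|R(\omega_j)\| .
\end{equation}
Indeed, Lemma~\ref{lem:bern} bounds the variation of $R$ on each interval of the grid by $2\delta\|R\|_\infty$. For $R\in\cT$ we apply that lemma to $Z\tilde F$, which has the same Hankel operator as $R$. If the grid is empty then $\Xi=I$, and we are done.

\subsection{Squeezed probes}

The following measurement combines the squeezed and coherent inputs of \cite{Caves,Levitt} with the two-quadrature readout of \cite{BK}. Its useful property is that the signal is exactly linear in the unknown unitary.

\begin{lemma}\label{lem:sq}
Let $M$ be the one-photon unitary of finitely many uses, and let $\tilde M$ be a known unitary with $\|M-\tilde M\|\le\eta\le2$. Put $U=\tilde M\dg M$. Let $f$ be a vector, and $\cV$ a complex subspace of dimension $D$ with projection $P_\cV$. With a Gaussian input of energy at most $\|f\|^2+D/\eta$ and homodyne detection, one can observe
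\[
 y=P_\cV(U-I)f+\xi .
\]
Here $\xi$ is centred Gaussian, its law does not depend on $f$, and $\operatorname{Var}\re\langle g,\xi\rangle\le2\eta\|g\|^2$ for $g\in\cV$.
\end{lemma}

\begin{IEEEproof}
Let $g_l$ be an orthonormal basis of $\cV$, and let $\hat b(g)$ be the input annihilation operator of the mode $g$. Prepare each $\hat b(g_l)$ in a two-mode squeezed vacuum with an idler $\hat c_l$, with squeezing $e^{2r}=2/\eta$, and displace the field by $f$. The energy is $\|f\|^2+D\sinh^2r$.

The output mode $\tilde Mg_l$ has annihilation operator $\hat b(U\dg g_l)$. Mixing it with its idler on a balanced beam splitter and homodyning, we measure the commuting normal operators
\[
 \hat b(U\dg g_l)-\hat c_l^*=[\hat b(g_l)-\hat c_l^*]+\hat b((U\dg-I)g_l).
\]
Their means are $\langle g_l,Uf\rangle$, from which we subtract $\langle g_l,f\rangle$. In the real part of any normalized linear combination, the first term has variance $e^{-2r}/2=\eta/4$. The second has variance at most $\eta^2\cosh(2r)/4\le\eta/2$. Adding the standard deviations proves the claim.
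\end{IEEEproof}

We also use a standard Gaussian estimate. If $X$ is a centred Gaussian $m\times m$ matrix with $\operatorname{Var}\re\langle u,Xv\rangle\le\sigma^2$ for all unit vectors $u,v$, then
\begin{equation}\label{eq:gauss}
 \|X\|\lesssim\sigma\sqrt{m+\log(1/p)}\qquad\text{with probability at least }1-p .
\end{equation}
This follows from a union bound over a $1/4$-net of the sphere with at most $9^{2m}$ points.

\subsection{Halving the error}

\begin{lemma}\label{lem:half}
Let $\Xi,\tilde\Xi\in\cS'$, where $\tilde\Xi$ is known and $\|\Xi-\tilde\Xi\|_\infty\le\eta\le2$. Let $p\le0.1$. With probability at least $1-p$, one can find a member of $\cS'$ within $\eta/2$ of $\Xi$ at energy
\[
 O\Big(\min\{m,\log(mn/p)\}\,\frac{n(m+\log(n/p))}{\eta}\Big).
\]
If $\eta\le\eta_*:=n^{-3/2}/240$, the factor $\min\{m,\log(mn/p)\}$ can be omitted.
\end{lemma}

\begin{IEEEproof}
Put $U=\tilde\Xi\dg\Xi$ and $\alpha^2=c_2(m+\log(n/p))/\eta$, with $c_2$ a large constant.

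For the first claim it suffices to estimate every $U(\omega_j)$ within $\eta/8$. Any member of $\cS'$ which fits these estimates to the same accuracy is within $\eta/2$ of $\Xi$, by \eqref{eq:sample}. For each of the $Jm$ columns of these matrices, apply Lemma~\ref{lem:sq} at frequency $\omega_j$, with $\cV=\mathbb C^m$ and $f$ equal to $\alpha$ times a basis vector. By \eqref{eq:gauss} this gives the required accuracy at energy $O(nm\alpha^2)$. The Appendix obtains the same accuracy at energy $O(n\alpha^2\log(mn/p))$.

Now let $\eta\le\eta_*$. We make one use for each column of $\tilde F\dg$, and regard a matrix function with that many columns as a one-photon vector of these uses. Apply Lemma~\ref{lem:sq} with $f=\alpha\tilde F\dg$ and with $\cV$ the complex span of $\cT\tilde F\dg$. The energy is at most $n\alpha^2+2mn/\eta$.

For a vector $v$, let $\mathcal L(v)$ be the $K\in\cT$ which minimizes the Hilbert space norm of $v-K\tilde F\dg$. By Lemma~\ref{lem:key}, $\mathcal L$ is a well defined real linear map with $\|\mathcal L(v)\|_\infty\le\sqrt{4\pi}\|v\|$. The decomposition of Lemma~\ref{lem:lin} gives
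\[
 \mathcal L(y/\alpha)-(U-I)=\mathcal L(B\tilde F\dg)-B+\mathcal L(\xi)/\alpha .
\]
The first two terms together have norm at most $(\sqrt{4\pi n}+1)2\pi n\eta^2\le\eta/8$. For unit vectors $u,v$ we have $\re\langle u,\mathcal L(\xi)(\omega_j)v\rangle=\re\langle g,\xi\rangle$ for some $g\in\cV$ with $\|g\|^2\le4\pi$. Its variance is thus at most $8\pi\eta$. By \eqref{eq:gauss} and \eqref{eq:sample}, $\|\mathcal L(\xi)\|_\infty/\alpha\le\eta/8$ with probability at least $1-p$.

Hence $\tilde\Xi(I+\mathcal L(y/\alpha))$ is within $\eta/4$ of $\Xi$. We return any member of $\cS'$ within $\eta/4$ of this function.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the upper bound in Theorem~\ref{th:main}]
We may assume that $1/\epsilon$ is a power of two. Apply Lemma~\ref{lem:grid}, choose any $\tilde\Xi\in\cS'$, and apply Lemma~\ref{lem:half} with $\eta=2,1,\dots,2\epsilon$. Divide the rounds into those with $\eta>\eta_*$ and those with $\eta\le\eta_*$. In each group, give the $q$th round from the end the failure probability $2^{-q}/10$. The total failure probability is at most $0.3$.

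In each group, the energy bound for the $q$th round from the end is $O(q^22^{-q})$ times that for the last round. The two groups therefore cost
\[
 O\Big(\frac{\mu\,n(m+\log n)}{\max\{\epsilon,\eta_*\}}\Big)\qquad\text{and}\qquad O\Big(\frac{n(m+\log n)}{\epsilon}\Big),
\]
whether or not the earlier rounds have succeeded. The first of these bounds also absorbs the term $mn\log2n$ of Lemma~\ref{lem:grid}.
\end{IEEEproof}

\section{Statistical limits of the identification problem}

Fix a protocol with accuracy $\epsilon$, success probability at least $2/3$, and energy $E$. By enlarging the memory, we may assume that the initial state is pure and that the intermediate operations are isometries. For any contraction $M$, let $\psi(M)$ be the final vector when every use is replaced by $\Gamma(M)$. Then $\|\psi(M)\|\le1$.

\subsection{Comparison with lossy systems}

For a given system, let $\mathsf n_j(d\omega)$ be the mean number of photons entering port $j$ in the frequency interval $d\omega$, summed over all uses. Thus $\sum_j\mathsf n_j(\mathbb R)\le E$. Define $a(x)=|1-x|^2/(1-|x|^2)$ for $|x|<1$, and $a(1)=0$.

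\begin{lemma}\label{lem:loss}
Let $\Xi\in\cS$, and let $X$ be multiplication by $\operatorname{diag}(x_1(\omega),\dots,x_m(\omega))$, with entries in the domain of $a$. Then
\[
 \|\psi(M_\Xi)-\psi(M_\Xi X)\|^2\le\sum_j\int a(x_j(\omega))\,\mathsf n_j(d\omega).
\]
\end{lemma}

\begin{IEEEproof}
For vectors $u,v$ we have $u-xv=(1-x)u+x(u-v)$. The Cauchy--Schwarz inequality gives
\[
 \|u-xv\|^2\le a(x)\|u\|^2+\|u-v\|^2 .
\]
In the frequency and port representation, $\Gamma(X)$ multiplies the wave function by one factor $x_j(\omega)$ for each photon. Let $u$ and $v$ be the wave functions of the two runs just before a use. Apply the inequality once for each photon and integrate. The squared distance increases by at most $\sum_j\int a(x_j)\,d\mathsf n_j$, with $\mathsf n_j$ restricted to that use. The unitary $\Gamma(M_\Xi)$ and the intermediate isometries preserve the distance, so it remains to sum over the uses.
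\end{IEEEproof}

Let $b(s)=(s-\gamma)/(s+\gamma)$. A one-mode cavity with resonance $\zeta$ has transfer function $b(s-i\zeta)$. For $\operatorname{Im}\zeta>0$ this has modulus less than one on the axis. For real $t$ and $y>0$, direct calculation gives
\begin{equation}\label{eq:a}
 a\big(b(y+it)\big)=\frac{\gamma}{y},\qquad a\Big(\frac{b(y+it)}{b(it)}\Big)=\frac{y}{\gamma}\,w(t),\qquad w(t):=\frac{\gamma^2}{\gamma^2+t^2}.
\end{equation}
Let $\psi_\zeta$ be the final vector when such a cavity is cascaded with one port of a fixed system. On each photon number sector, $\Gamma(M)$ is a polynomial in $M$. Hence $\psi_\zeta$ is bounded and holomorphic in the upper half-plane, and continuous up to the real axis.

\begin{lemma}\label{lem:log}
Let $\psi$ be a unit vector and $0\le\Pi\le I$, with $\langle\psi,\Pi\psi\rangle\ge2/3$. If $\|\psi-\psi_{x+iy}\|\le1/6$ for some $y>0$, then for every $r>0$
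\[
 \int_{x-r}^{x+r}\log\frac{1}{\langle\psi_\zeta,\Pi\psi_\zeta\rangle}\,d\zeta\le5\Big(y+\frac{r^2}{y}\Big).
\]
\end{lemma}

\begin{IEEEproof}
The holomorphic function $h(\zeta)=\langle\psi,\Pi\psi_\zeta\rangle$ satisfies $|h(\zeta)|^2\le\langle\psi_\zeta,\Pi\psi_\zeta\rangle\le1$ and $|h(x+iy)|\ge1/2$. By subharmonicity, the Poisson integral of $\log|h|^{-2}$ at $x+iy$ is at most $\log4$. The integrand is nonnegative, and the Poisson kernel is at least $y/\pi(y^2+r^2)$ on the interval.
\end{IEEEproof}

\subsection{The cost of the search}

Put $L_0=\lfloor W/20\gamma\rfloor\ge\max\{2,W/30\gamma\}$ and $\nu_l=10\gamma l$ for $1\le l\le L_0$. A \emph{slot} is a port together with an interval $[\nu_l-\gamma,\nu_l+\gamma]$. A \emph{configuration} places at most one resonance in each slot, and cascades the cavities on each port. On one port, $A$ is then triangular, with diagonal entries $-\gamma+i\zeta$ and entries $-2\gamma$ below the diagonal. Hence $\|A\|\le13\gamma L_0\le W$, and all configurations with at most $n$ resonances belong to $\cS$. Let
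\[
 k=\min\{n,\lfloor mL_0/2\rfloor\}\ge n/90 .
\]

\begin{theorem}\label{th:search}
If $\epsilon<1/2$, then $E\gtrsim(mW/\gamma)\log2n$.
\end{theorem}

\begin{IEEEproof}
First let $\psi=\psi(I)$, and choose a port which receives at most $E/m$ photons when $\Xi=I$. Place one resonance $\zeta$ on that port. By the Poisson formula, Lemma~\ref{lem:loss} and \eqref{eq:a},
\[
 \int\|\psi-\psi_\zeta\|^2\frac{W\,d\zeta}{\pi(W^2+\zeta^2)}=2\re\langle\psi,\psi-\psi_{iW}\rangle\le2\sqrt{\frac{\gamma E}{mW}} .
\]
For $\zeta$ in a slot, the protocol distinguishes this system from $I$, so $\|\psi-\psi_\zeta\|\ge1/3$. The Poisson measure of the slots is bounded below by a constant. Thus $E\gtrsim mW/\gamma$.

Next fix a configuration with $k-1$ resonances. Let $\psi$ be its final vector, let $E_j=\mathsf n_j(\mathbb R)$, and let $\Pi$ be the measurement operator of the event that the estimate is within $\epsilon$ of this configuration. Add a resonance on port $j$. By Lemma~\ref{lem:loss} and \eqref{eq:a}, Lemma~\ref{lem:log} applies with $x=0$, $y=W+36\gamma E_j$ and $r=W$. Sum its conclusion over $j$. The free slots have total length $\gtrsim mW$, so for a new resonance uniformly distributed over them,
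\begin{equation}\label{eq:miss}
 \mathbb E\log\frac1{\langle\psi_\zeta,\Pi\psi_\zeta\rangle}\lesssim1+\frac{\gamma E}{mW}.
\end{equation}

Now choose $k$ distinct slots uniformly at random, in random order, with a uniformly placed resonance in each. For this system, let $P_i$ be the probability that the estimate is within $\epsilon$ of the configuration with the $i$th resonance removed. Conditioning on the other resonances shows that \eqref{eq:miss} bounds $\mathbb E\log(1/P_i)$.

These $k$ reduced configurations are at mutual distance at least one. Indeed, at its own resonance a cavity has transfer function $-1$, whereas a cavity in another slot of the same port has $|1+b|\ge1$. Hence $\sum_iP_i\le1$, which implies $k^{-1}\sum_i\log(1/P_i)\ge\log k$. We obtain $\log k\lesssim1+\gamma E/mW$. Together with the first paragraph this proves the theorem.
\end{IEEEproof}

\subsection{Heisenberg limit for the whole system}

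We first construct a family of systems with the full number of parameters.

\begin{lemma}\label{lem:fam}
There are a real space $\Theta$ of Hermitian matrices, of dimension $D\ge mn/30$, and a family $\Xi_\theta$, holomorphic for $\|\theta\|\le1/2$ in the complexification of $\Theta$, with the following properties:
\begin{itemize}
\item[(i)] $\|\Xi_\theta\|_\infty\le e^{8\|\theta\|}$;
\item[(ii)] for $\theta,\vartheta\in\Theta$ of norm at most a universal $\rho_0>0$, we have $\Xi_\theta\in\cS$ and $\|\Xi_\theta-\Xi_\vartheta\|_\infty\ge\|\theta-\vartheta\|$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
If $n<m$, let $P$ be a projection of rank $r=\min\{n,\lfloor m/2\rfloor\}$ on $\mathbb C^m$. Let $\Theta$ consist of the Hermitian matrices which are off-diagonal with respect to $P$, so that $D=2r(m-r)\ge mn/3$. Put $\Xi_\theta=e^{i\theta}(I-P+bP)e^{-i\theta}$. Then (i) is clear, and for Hermitian $\theta$ the system has $A=-\gamma I_r$. At $s=0$, the differential at the origin sends $\theta$ to $2i\theta(I-2P)$, which has norm $2\|\theta\|$.

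If $n\ge m$, let $r=\min\{\lfloor n/m\rfloor,L_0\}$, and let $\theta=\theta_1\oplus\dots\oplus\theta_r$ with $m\times m$ blocks. Then $D=rm^2\ge mn/30$. Put
\begin{equation}\label{eq:cascade}
 \Xi_\theta(s)=\prod_{l}b(s-i\nu_l-i\gamma\theta_l).
\end{equation}
For Hermitian $\theta$ this cascade lies in $\cS$, by the block form of the estimate made for configurations. By the resolvent identity, the $l$th factor differs from its value at $\theta=0$ by at most $4\|\theta\|w(\omega-\nu_l)$. Since $\sum_lw(\omega-\nu_l)\le2$, we get (i). The differential at the origin sends $\theta$ to $2i\Xi_0\sum_lw(\omega-\nu_l)\theta_l$. At the frequency $\nu_l$ of the largest block, the other weights add up to less than $0.04$. The norm there is therefore at least $\frac32\|\theta\|$.

In both cases, (i) and Cauchy's estimates show that the differential changes by at most $1/2$ on a ball of universal radius. This gives (ii).
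\end{IEEEproof}

\begin{theorem}\label{th:dim}
If $\epsilon\le\epsilon_0$, then $E\gtrsim mn/\epsilon$.
\end{theorem}

\begin{IEEEproof}
Since only the mean photon number is bounded, we begin by approximating $\psi$ by a polynomial. Sorting by total photon number gives $\psi(zM)=\sum_jz^j\psi^{(j)}(M)$ for $|z|<1$, where $\psi^{(j)}$ is a homogeneous polynomial of degree $j$. Put $\beta=1/(200(1+E))$ and $N=\lceil63/\beta\rceil$, and define
\[
 \mathcal P(M)=\sum_{j<N}\Big(1-\frac jN\Big)e^{-\beta j}\psi^{(j)}(M).
\]
For a contraction $M$, this is the average of $\psi(e^{-\beta+it}M)$ over $t$ with respect to the Fej\'er kernel. So $\|\mathcal P(M)\|\le1$ for contractions, and the maximum principle gives $\|\mathcal P(M)\|\le\max\{1,\|M\|\}^N$ for all $M$.

For $|t|\le\beta$ we have $a(e^{-\beta+it})\le2\beta$, and the Fej\'er kernel has mass at most $\pi/N\beta$ outside this interval. Hence, by Lemma~\ref{lem:loss},
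\[
 \|\mathcal P(M_\Xi)-\psi(M_\Xi)\|\le\sqrt{2\beta E}+\frac{2\pi}{N\beta}\le0.2\qquad(\Xi\in\cS).
\]

Let $\rho=3\cdot2^9\epsilon$, which we may assume to be at most $\min\{\rho_0,1/4\}$. By Lemma~\ref{lem:fam}(i), the holomorphic function $\theta\mapsto\mathcal P(M_{\Xi_\theta})$ is bounded by $e^{16N\rho}$ for $\|\theta\|\le2\rho$. Take $q=\lceil24N\rho\rceil+4$. By Cauchy's estimates, its Taylor polynomial of degree $q$ has error at most $2^{-q}e^{16N\rho}\le0.1$ for $\|\theta\|\le\rho$. The coefficients of this polynomial span a space $\cV$ of dimension at most $\binom{q+D}{D}\le2^{q+D}$. Thus the final vectors for all $\theta\in\Theta$ with $\|\theta\|\le\rho$ lie within $0.3$ of $\cV$.

By comparison of volumes, this ball contains $2^{9D}$ points at mutual distance at least $3\epsilon$. By Lemma~\ref{lem:fam}(ii) their success events are disjoint, so the corresponding operators satisfy $\sum_\theta\Pi_\theta\le I$. Each has $\tr(\Pi_\theta P_\cV)\ge(\sqrt{2/3}-0.3)^2\ge1/4$. Therefore $2^{9D}\le2^{q+D+2}$, which gives $D\le24N\rho$. Hence $1+E\gtrsim mn/\epsilon$, and the claim follows for small $\epsilon_0$.
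\end{IEEEproof}

\begin{theorem}\label{th:unif}
If $\epsilon\le\epsilon_0$, then $E\gtrsim n\log n/\epsilon$.
\end{theorem}

\begin{IEEEproof}
Fix $k$ slots. Place the $i$th resonance $\zeta_i$ at the centre of its slot plus $\gamma\theta_i$, where the $\theta_i$ are independent and uniform on $[-3\epsilon,-2\epsilon]\cup[2\epsilon,3\epsilon]$. The proof of Lemma~\ref{lem:fam}(ii) applies on each port to the scalar cascade \eqref{eq:cascade}, taken over the occupied slots. So configurations with different sign patterns are at distance at least $4\epsilon$. Consequently the sign pattern can be decoded from the estimate with probability at least $2/3$.

Fix a configuration, with final vector $\psi$, and let $\Pi$ be the operator for decoding its sign pattern. Put $e_i=\int w(\omega-\zeta_i)\,\mathsf n_{j_i}(d\omega)$, where $j_i$ is the port of the $i$th resonance. Resonances on one port are at least $8\gamma$ apart, so $\sum_ie_i\le2E$. Now move the $i$th resonance. By Lemma~\ref{lem:loss} and \eqref{eq:a}, Lemma~\ref{lem:log} applies with
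\[
 x=\zeta_i,\qquad y=\frac{\gamma}{\epsilon^{-1}+36e_i},\qquad r=6\epsilon\gamma .
\]
It shows that the average of $\log(1/\langle\psi_\zeta,\Pi\psi_\zeta\rangle)$, over the interval in which $\theta_i$ has the opposite sign, is $O(1+\epsilon e_i)$.

Redrawing $\theta_i$ uniformly from that interval preserves the distribution of the configuration. For a random configuration, let $P_i$ be the probability that the decoded pattern is wrong exactly at position $i$. We have shown that
\[
 \frac1k\sum_i\mathbb E\log\frac1{P_i}\lesssim1+\frac{\epsilon E}{k}.
\]
Since $\sum_iP_i\le1$, the left side is at least $\log k$. Thus $k\log k\lesssim k+\epsilon E$. The claim follows from $k\asymp n$ and Theorem~\ref{th:dim}.
\end{IEEEproof}

Theorems~\ref{th:search}, \ref{th:dim} and \ref{th:unif} together give the lower bound of Theorem~\ref{th:main}.

\section{Conclusion and future works}

Theorem~\ref{th:main} splits the energy needed to identify a passive linear system into a search cost and a precision cost. The search term has the same order in the upper and lower bounds for all parameters. The precision term does so at high precision, and at every precision for a bounded number of ports. By Theorem~\ref{th:robust}, the same experiment gives the order of the system, and its matrices up to a unitary.

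For many ports and moderate precision, a factor $\kappa\le1+\log2mn$ remains between the bounds, and we do not know whether it can be removed. Our analysis counts only photons: the duration of the experiment and the classical cost of fitting a system to the data have not been bounded. The search stage uses a non-Gaussian probe, and a Gaussian replacement would be of practical interest. Systems with unmonitored loss channels, and active systems, require different arguments, since we use the unitarity of the transfer function throughout.

\section*{Appendix}

We complete the proof of Lemma~\ref{lem:half} by estimating the matrices $U_j=U(\omega_j)$ one after another. The method combines a noisy power iteration \cite{HP} with a mistake bound of the kind used in online learning.

Since $U-I=\tilde\Xi\dg(\Xi-\tilde\Xi)$, Lemma~\ref{lem:bern} gives $\|U'\|_1\le\eta(\tau+2\tilde\tau)$. With $U_0=I$, it follows that
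\[
 \|U_j-U_{j-1}\|_1\le\sigma:=3\delta\eta\le\min\{\eta/8,1/64\}.
\]
Starting from $V_0=I$, we construct unitaries $V_j$ with $\|V_j-U_j\|\le\sigma$. At step $j$ we keep a unitary $V$, initially $V_{j-1}$, with $\|V-V_{j-1}\|\le2\sigma$. The matrix $B=V\dg U_j-I$ is normal and has norm at most $4\sigma$. For any $u$ with $\|u\|\le1$, Lemma~\ref{lem:sq} lets us observe $Bu+\xi$ at energy $O((m+\log(1/p_0))/\sigma)$. The law of $\xi$ does not depend on $u$, and $\|\xi\|\le\sigma/8$ except with probability $p_0$.

{\it The test.} Draw $u_0$ uniformly from the unit ball of $\mathbb C^m$, and iterate $u_{t+1}=2(Bu_t+\xi_t)/\sigma$. If $\|u_{t+1}\|>1$, stop and make a correction. If this does not happen in $T$ iterations, accept $V_j=V$.

Suppose that $\|B\|>\sigma$, and let $v$ be a unit eigenvector whose eigenvalue satisfies $|\lambda|>\sigma$. In the recursion without stopping, $\langle v,u_T\rangle$ equals $(2\lambda/\sigma)^T\langle v,u_0\rangle$ plus a term independent of $u_0$. The density of $\langle v,u_0\rangle$ in the complex plane is at most $m/\pi$. The test therefore accepts with probability at most $m4^{-T}$.

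{\it The correction.} We have a vector $u$ with $\|u\|\le1$ and an observation $y=Bu+\xi$ with $\|y\|>\sigma/2$. Put $S=yu\dg-uy\dg$ and replace $V$ by $Ve^{S/4}$. Since $B\dg=-B-B\dg B$,
\[
 \|(B-B\dg)u-2y\|\le2\|\xi\|+16\sigma^2\le\|y\| ,
\]
and hence $\re\tr(SB)=-\re\langle y,(B-B\dg)u\rangle\le-\|y\|^2$. Also $\|e^{-S/4}-I+S/4\|_1\le\|S\|_2^2/32$ and $\|S\|_2\le2\|y\|$. The change in $\|V-U_j\|_2^2$ is thus
\[
 -2\re\tr\big[(e^{-S/4}-I)(I+B)\big]\le\tfrac12\re\tr(SB)+\tfrac1{16}\|S\|_2^2\le-\tfrac14\|y\|^2\le-\frac{\sigma^2}{16}.
\]

The new $V$ is within $5\sigma$ of $V_{j-1}$. We restore $\|V-V_{j-1}\|\le2\sigma$ by moving each eigenvalue of $V_{j-1}\dg V$ to the nearest point of the arc $\{|z|=1,\ |z-1|\le2\sigma\}$. The spectrum of $V_{j-1}\dg U_j$ lies in this arc, so the phases of its diagonal entries, in the eigenbasis of $V_{j-1}\dg V$, also lie in it. The operation therefore does not decrease $\re\tr(V\dg U_j)$, and so does not increase $\|V-U_j\|_2$. We then repeat the test.

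{\it The number of tests.} The quantity $\|V-U_j\|_2^2$ starts at zero. On passing from $j-1$ to $j$, it increases by at most
\[
 2\|V_{j-1}-U_{j-1}\|\,\|U_j-U_{j-1}\|_1+\|U_j-U_{j-1}\|_2^2\le3\sigma^2 .
\]
As long as no test accepts wrongly and no noise vector exceeds $\sigma/8$, there are at most $48J$ corrections, and hence at most $49J$ tests. We allow no more than this number. The failure probability is at most $49J(m4^{-T}+Tp_0)$, which is at most $p$ for suitable $T\asymp\log(mn/p)$ and $p_0\asymp p/(nT)$. Since $\log T\lesssim m+\log(n/p)$, the total energy is
\[
 O\Big(\log(mn/p)\,\frac{n(m+\log(n/p))}{\eta}\Big),
\]
as required.

\begin{thebibliography}{99}

\bibitem{GY} M. Gu\c{t}\u{a} and N. Yamamoto, ``System identification for passive linear quantum systems,'' \emph{IEEE Trans. Autom. Control}, vol.~61, 2016; arXiv:1303.3771.

\bibitem{GZ} J. E. Gough and G. Zhang, ``On realization theory of quantum linear systems,'' \emph{Automatica}, vol.~59, 2015.

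\bibitem{LG} M. Levitt and M. Gu\c{t}\u{a}, ``Identification of single-input-single-output quantum linear systems,'' \emph{Phys. Rev. A}, vol.~95, 2017; arXiv:1608.01227.

\bibitem{LGN} M. Levitt, M. Gu\c{t}\u{a}, and H. I. Nurdin, ``Power spectrum identification for quantum linear systems,'' \emph{Automatica}, vol.~90, 2018; arXiv:1612.02681.

\bibitem{NAC} H. I. Nurdin, N. H. Amini, and J. Chen, ``Data-driven system identification of linear quantum systems coupled to time-varying coherent inputs,'' arXiv:2012.06040.

\bibitem{NG} H. I. Nurdin and M. Gu\c{t}\u{a}, ``Parameter estimation and system identification for continuously-observed quantum systems,'' arXiv:2205.11977.

\bibitem{Levitt} M. Levitt, \emph{Identification and Estimation of Quantum Linear Input-Output Systems}, Ph.D. thesis, University of Nottingham; arXiv:1712.08531.

\bibitem{Caves} C. M. Caves, ``Quantum-mechanical noise in an interferometer,'' \emph{Phys. Rev. D}, vol.~23, 1981.

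\bibitem{HKOT} J. Haah, R. Kothari, R. O'Donnell, and E. Tang, ``Query-optimal estimation of unitary channels in diamond distance,'' in \emph{Proc. FOCS}, 2023; arXiv:2302.14066.

\bibitem{CZ} A. Christensen and A. Zhao, ``Learning fermionic linear optics with Heisenberg scaling and physical operations,'' arXiv:2602.05058.

\bibitem{RFT} A. Rai, P. Facchi, and V. Tamma, ``Heisenberg-scaling characterization of a two-channel optical network via two-port homodyne detection,'' arXiv:2603.20139.

\bibitem{Allen} R. R. Allen, F. Machado, I. L. Chuang, H.-Y. Huang, and S. Choi, ``Quantum computing enhanced sensing,'' arXiv:2501.07625.

\bibitem{BMQ} J. Bavaresco, M. Murao, and M. T. Quintino, ``Unitary channel discrimination beyond group structures: Advantages of sequential and indefinite-causal-order strategies,'' \emph{J. Math. Phys.}, vol.~63, 2022.

\bibitem{RS} O. Regev and L. Schiff, ``Impossibility of a quantum speed-up with a faulty oracle,'' in \emph{Proc. ICALP}, 2008; arXiv:1202.1027.

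\bibitem{TW} E. Tang and J. Wright, ``Amplitude amplification and estimation require inverses,'' arXiv:2507.23787.

\bibitem{OO} S. Oymak and N. Ozay, ``Non-asymptotic identification of LTI systems from a single trajectory,'' in \emph{Proc. American Control Conference}, 2019.

\bibitem{Pek} A. A. Pekarskii, ``Inequalities of Bernstein type for derivatives of rational functions, and inverse theorems of rational approximation,'' \emph{Math. USSR-Sb.}, vol.~52, 1985.

\bibitem{BE} P. Borwein and T. Erd\'elyi, ``Sharp extensions of Bernstein's inequality to rational spaces,'' \emph{Mathematika}, vol.~43, 1996.

\bibitem{Glover} K. Glover, ``All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds,'' \emph{Int. J. Control}, vol.~39, 1984.

\bibitem{YJ} N. Yamamoto and M. R. James, ``Zero-dynamics principle for perfect quantum memory in linear networks,'' \emph{New J. Phys.}, vol.~16, 2014.

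\bibitem{MN} M. L. Malloy and R. D. Nowak, ``Sequential testing for sparse recovery,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{BK} S. L. Braunstein and H. J. Kimble, ``Dense coding for continuous variables,'' \emph{Phys. Rev. A}, vol.~61, 2000.

\bibitem{HP} M. Hardt and E. Price, ``The noisy power method: A meta algorithm with applications,'' in \emph{Advances in Neural Information Processing Systems}, 2014.

\end{thebibliography}

\end{document}
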